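\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\scrF}{\mathscr{F}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\htau}{\hat{\tau}}
\newcommand{\iu}{\sqrt{-1}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\QDM}{\operatorname{QDM}}
\newcommand{\ps}[1]{[\![#1]\!]}
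\newcommand{\ls}[1]{(\!(#1)\!)}

\begin{document}

\title[Quantum cohomology of projective bundles by residues]{Quantum cohomology of projective bundles by localization and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Iritani--Koto mirror theorem for the projectivization of a possibly non-split vector bundle $V\to B$. It consists of one virtual localization on $\PP(V\oplus\cO)$, twisted by the divisor at infinity, followed by the residue theorem. It uses no quantum Riemann--Roch theorem, no quantum Lefschetz principle and no earlier mirror theorem. We then give a shorter derivation of their decomposition of the quantum $D$-module of $\PP(V)$, in which an explicit differential operator replaces the stationary phase method.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\to B$ be a vector bundle of rank $r\ge 2$ on a smooth complex projective variety. Let $\pi\colon X=\PP(V)\to B$ be the bundle of lines in $V$, and put $p=c_1(\cO_X(1))$ and $A=H^*(B,\C)$. The group $T=\C^\times$ scales the fibres of $V$, and we have
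\[
H^*_T(V)=A[\lambda],\qquad H^*(X)=A[p]/(e(p)),\qquad \text{where } e(\lambda)=\sum_{i=0}^r c_{r-i}(V)\lambda^i .
\]
Thus $H^*(X)$ is a quotient of $H^*_T(V)$ under the Kirwan map $\kappa\colon\lambda\mapsto p$, and it is also a sum of $r$ copies of $H^*(B)$. Iritani and Koto \cite{IK} found quantum versions of these two facts: a mirror theorem and a decomposition theorem. This paper gives simpler proofs of both.

\subsection{Mirror theorem}
We assume throughout that $p$ is nef. This holds when $V^\vee$ is globally generated, which is the hypothesis of \cite{IK}. A curve class $\beta$ on $X$ is recorded by the monomial $q^{p\cdot\beta}Q^{\pi_*\beta}$. The sign of $z$ is chosen so that $z$ times the $J$-function of a space $Y$ lies on its Givental cone $\cL_Y$.

\begin{theorem}[{\cite[Theorem 1.1 and \S 3.3]{IK}}]
\label{thm:mirror}
Let $x=(x_1,x_2,\dots)$ be formal parameters and let $zI_V^\lambda$ be a $\C[\lambda]\ps{Q,x}$-valued point of the equivariant Givental cone $\cL_V$. For instance, $I_V^\lambda$ may be the equivariant $J$-function $J_V^\lambda(\tau)$. Set
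\[
I_X=\sum_{k\ge 0}\frac{e^{pt/z}q^ke^{kt}}{\prod_{c=1}^k e(p+cz)}\,I_V^{p+kz}.
\]
Then $zI_X$ lies on $\cL_X$.
\end{theorem}

\begin{remark}
For split bundles this is the mirror theorem of Elezi and Brown \cite{Elezi,Brown}. The proof in \cite{IK} embeds $X$ in $B\times\PP^{N-1}$ and starts from the known $J$-function of this product. It applies the quantum Riemann--Roch theorem \cite{CG} twice, shows that miniversal slices of a cone are related by differential operators, and regularizes these operators at $\lambda=\infty$. It then passes to $X$ by the functoriality of virtual classes \cite{KKP}. The extensions to toric and flag bundles \cite{Koto,CFK} build on the same method. None of these steps occurs in our proof. Its only inputs are the virtual localization formula and Givental's description of the tangent spaces to a cone.
\end{remark}

\subsection{Decomposition of quantum $D$-modules}
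Let $r'=r$ for odd $r$ and $r'=2r$ for even $r$.

\begin{theorem}[{\cite[Theorem 5.1]{IK}; see Theorem \ref{thm:decomp}}]
After extending scalars to $\C[z]\ls{q^{-1/r'}}\ps{Q}$, there are an invertible formal change of variables $(\varsigma_j)\colon H^*(X)\to H^*(B)^{\oplus r}$ and an isomorphism
\[
\QDM(X)\cong\bigoplus_{j=0}^{r-1}\varsigma_j^*\QDM(B)
\]
compatible with the connections and the pairings.
\end{theorem}

\begin{remark}
For this theorem we keep the strategy of \cite{IK}, and we do use quantum Riemann--Roch to pass from $V$ to $B$. The savings are in the execution. We need no geometric shift operators, no inverse mirror map and no asymptotic integrals, and the pairings are compared by a short algebraic argument. See \cite{HYZZ} for the uniqueness of the decomposition and \cite{Iritani,GYY} for analogues for blowups and flips.
\end{remark}

\subsection{The Fourier transformation as a sum of residues}
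Following \cite{IK}, define the discrete Fourier transform of $J\in A[\lambda,z^{\pm1}]$ by
\begin{equation}
\label{eq:FT}
\widehat{J}=\sum_{k\ge 0}\frac{q^k\,J|_{\lambda=p+kz}}{\prod_{c=1}^k e(p+cz)},
\end{equation}
and extend it linearly to power series in $q,Q,x,t$. Then $I_X$ is the transform of $e^{t\lambda/z}I_V^\lambda$.

The $T$-fixed locus of $W=\PP(V\oplus\cO)$ is $B\sqcup X$. We form the two-point generating function of $W$, twisted by the bundle of sections of $\cO(X)$ that vanish at the \emph{input} marking. This twist cancels the normal bundle of $X$, and it kills every fixed locus with more than one vertex over $B$. The function therefore restricts to a tangent vector $J$ of $\cL_V$ on $B$, and to a tangent vector of the \emph{untwisted} cone $\cL_X$ on $X$. The latter, divided by $\lambda-p$, is rational in $\lambda$. Its poles are at $\lambda=p+kz$ with $k\ge0$, and its residues are the terms of \eqref{eq:FT}. Hence $\widehat J$ is a coefficient of its expansion at $\lambda=\infty$, and so is tangent to $\cL_X$.

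\begin{remark}
The closest earlier arguments are those of Fan and Iritani. Fan \cite{Fan} used untwisted localization on $W$ to determine the invariants of $X$ recursively. Our lift of cohomology classes and the untwisted edge factor appear there. Iritani \cite{Iritani} proved a Fourier formula for a fixed divisor of normal weight $\pm1$ by localization, removing the normal bundle by quantum Riemann--Roch.

Bundles of sections vanishing at a marking, and residues computed by cutting an edge, go back to Givental \cite{Givental:equiv}. Killing fixed loci by a zero weight is a familiar device in multiple cover calculations. Wang \cite{Wang} also proves a mirror theorem by localization on auxiliary spaces. The contribution here is to choose the twist so that localization alone gives Theorem \ref{thm:mirror}.
\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:prelim} lists the standard results that we use. Section \ref{sec:mirror} proves the mirror theorem and depends only on \S\ref{subsec:conv} and \S\ref{subsec:cone}. Section \ref{sec:decomp} proves the decomposition theorem. No result of \cite{IK} is assumed.

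\section{Preliminaries}
\label{sec:prelim}

\subsection{Gromov--Witten invariants}
\label{subsec:conv}
Let $Y$ be a smooth projective variety and let $H=H^*(Y,\C)$. We write $Y_{0,n,d}$ for the stack of genus-zero stable maps and $\langle\cdots\rangle^Y_{0,n,d}$ for descendant invariants.

We also allow $Y=V$. In that case $H=A[\lambda^{\pm1}]$, the pairing is $\int_B\alpha\alpha'/e(\lambda)$, and the invariants are integrals over $[B_{0,n,d}]_{\rm vir}$ against the inverse equivariant Euler class of $R\Gamma(C,f^*V)$. In both cases the $\psi$-classes are nilpotent.

Odd classes are paired with odd parameters and the Koszul sign rule is understood, so all bulk parameters are even. A formal power series is \emph{small} if it has no constant term.

\subsection{Fundamental solution and Givental cone}
\label{subsec:cone}
Let $\{\phi_i\}$, $\{\phi^i\}$ be dual homogeneous bases of $H$, and put $\cH_+=H[z]\ps{Q,x}$. For a small $\bt\in H[\psi]\ps{Q,x}$ and $u\in\cH_+$, set
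\begin{equation}
\label{eq:S}
S^Y_{\bt}(u)=u(z)+\sum_{(n,d)\ne(0,0)}\sum_i\frac{Q^d}{n!}
\Bigl\langle u(-\psi),\bt,\dots,\bt,\frac{\phi^i}{z-\psi}\Bigr\rangle^Y_{0,n+2,d}\phi_i .
\end{equation}
The image of $S^Y_\bt$ is the tangent space to $\cL_Y$ at the point with descendant input $\bt$. For a small $\tau\in H\ps{Q,x}$, the \emph{fundamental solution} $M_Y(\tau)$ is the $\C[z^{\pm1}]$-linear operator that agrees with $S^Y_\tau$ on $H$. It satisfies
\[
M_Y(\tau)=\id+O(z^{-1}),\qquad J_Y(\tau):=M_Y(\tau)1=1+\tau/z+O(z^{-2}).
\]
The string equation gives $M_Y(\tau+c)=e^{c/z}M_Y(\tau)$ for a small scalar $c$. We use Givental's theorem \cite[Theorem 1]{Givental:symp}, \cite[Appendix B]{CCIT} in the following form.
\begin{itemize}
\item[(G1)] For every small $\bt$ there is a small $\tau$ with $S^Y_\bt(\cH_+)=M_Y(\tau)\cH_+$.
\item[(G2)] The points of $\cL_Y$ are the series $zM_Y(\tau)g$ with $g\in\cH_+$ and with $\tau$ and $g-1$ small.
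\end{itemize}
For $\alpha\in H$, the only element of $M_Y(\tau)\cH_+$ of the form $\alpha+O(z^{-1})$ is $M_Y(\tau)\alpha$. So in (G1) we have
\begin{equation}
\label{eq:DW}
S^Y_\bt(\alpha)=M_Y(\tau)\alpha\qquad(\alpha\in H),
\end{equation}
and $\tau=\bt$ if $\bt$ does not involve $\psi$. Since $\psi$ is nilpotent on each moduli space, \eqref{eq:DW} also holds when $\bt$ is a power series in $\psi$.

\subsection{Quantum connection}
For projective $Y$, the quantum $D$-module $\QDM(Y)$ is $H[z]\ps{Q,\tau}$, where $\tau=\sum_i\tau^i\phi_i$. It carries the pairing $P_Y(f,g)=\int_Yf(-z)g(z)$ and the connection
\begin{gather*}
\nabla_{\partial_{\tau^i}}=\partial_{\tau^i}+z^{-1}\phi_i\star_\tau,\qquad
\nabla_{\xi Q\partial_Q}=\xi Q\partial_Q+z^{-1}\xi\star_\tau,\\
\nabla_{z\partial_z}=z\partial_z-z^{-1}E_Y\star_\tau+\mu_Y .
\end{gather*}
Here $\star_\tau$ is the quantum product, $\xi\in H^2(Y)$, $(\xi Q\partial_Q)Q^d=(\xi\cdot d)Q^d$, $E_Y=c_1(Y)+\sum_i(1-\frac12\deg\phi_i)\tau^i\phi_i$ and $\mu_Y=\frac12(\deg-\dim Y)$. The operator $M_Y$ preserves $P_Y$ and satisfies
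\begin{equation}
\label{eq:ODE}
M_Y\circ\nabla_{\partial_{\tau^i}}=\partial_{\tau^i}\circ M_Y,\qquad
M_Y\circ\nabla_{\xi Q\partial_Q}=(\xi Q\partial_Q+z^{-1}\xi)\circ M_Y ;
\end{equation}
see \cite{Givental:equiv,Pandharipande}. It is homogeneous of degree zero when $z$ and $\tau$ have degree $2$ and $\deg Q^d=2c_1(Y)\cdot d$. For $V$ and $X$ the corresponding grading is
\begin{equation}
\label{eq:grading}
\deg z=\deg\lambda=2,\qquad\deg q=2r,\qquad\deg Q^d=2(c_1(B)+c_1(V))\cdot d ,
\end{equation}
where $c_1(V)$ always denotes the Chern class of the vector bundle.

\subsection{Quantum Riemann--Roch theorem}
Consider the Stirling series
\[
b(u)=\frac{u\log u-u}{z}+\frac12\log u+\sum_{m\ge2}\frac{B_m}{m(m-1)}\Bigl(\frac zu\Bigr)^{m-1},
\]
where the $B_m$ are the Bernoulli numbers. It is obtained by applying $z\partial_u/(1-e^{-z\partial_u})$ to $(u\log u-u)/z$, so
\begin{equation}
\label{eq:b}
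b(u)-b(u-z)=\log u .
\end{equation}
Let $\delta_1,\dots,\delta_r$ be the Chern roots of $V$ and put
\[
\Delta=\exp\sum_{i=1}^r\Bigl(b(\lambda+\delta_i)-b(\lambda)-\frac{\delta_i}{z}\log\lambda\Bigr)\in1+\lambda^{-1}A[z^{\pm1}]\ps{\lambda^{-1}} .
\]
By \cite[Corollary 4]{CG}, multiplication by $\Delta$ maps $\cL_B$ onto the cone of the theory twisted by $V$ and the class $\lambda^{\rm rank}/e_T$. (The operator in \cite{CG} differs from $\Delta$ by a scalar in $1+(z/\lambda)\C\ps{z/\lambda}$, which preserves cones and their tangent spaces.)

The bundle $R\Gamma(C,f^*V)$ has virtual rank $r+c_1(V)\cdot d$. So the fundamental solution of this twisted theory is $M_V$, written in the Novikov variables $Q^d\lambda^{-c_1(V)\cdot d}$. Let $\tau=\sum_{i,k}\tau^{i,k}\phi_i\lambda^k$ be the general element of $A[\lambda]$, and write
\[
\bs=\bigl(\lambda^{-1},\ Q\lambda^{-c_1(V)},\ (\lambda^k\tau^{i,k})_{i,k}\bigr).
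\]
Comparing tangent spaces by (G1), we obtain a small $\sigma_0\in A\ps{\bs}$ such that
\begin{equation}
\label{eq:QRR}
\Delta^{-1}M_V(\tau)=M_B(\sigma_0;Q\lambda^{-c_1(V)})\,K,\qquad K\in\operatorname{End}(A)[z]\ps{\bs}.
\end{equation}
The second argument of $M_B$ is the Novikov variable. At $\bs=0$ we have $K=\id$, so \eqref{eq:QRR} is the unique Birkhoff factorization of a homogeneous matrix. Hence $\sigma_0$ is homogeneous of degree $2$.

\section{Proof of the mirror theorem}
\label{sec:mirror}

We show that \eqref{eq:FT} sends tangent spaces of $\cL_V$ into tangent spaces of $\cL_X$.

\begin{theorem}
\label{thm:tangent}
For every small $\theta\in A[\lambda]\ps{q,Q,x}$ there is $\tau(\theta)\in A[\lambda]\ps{q,Q,x}$ with $\tau(\theta)\equiv\theta\bmod q$ and the following property. For all $\alpha\in A[\lambda]$, the coefficients of $M_V(\tau(\theta))\alpha$ are polynomial in $\lambda$, and
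\[
\bigl(M_V(\tau(\theta))\alpha\bigr)^{\wedge}\in M_X(\kappa\theta)\,H^*(X)[z]\ps{q,Q,x}.
\]
The map $\theta\mapsto\tau(\theta)$ is given by a formal power series in $q,Q,\theta$. It preserves homogeneity of degree $2$.
\end{theorem}

\subsection{A generating function on the projective completion}
The $T$-action on $V$ extends to $W=\PP(V\oplus\cO)=V\sqcup X$. Linearize $\cO(X)$ so that its canonical section $s$ is invariant, and put $h=c_1^T(\cO(X))$. Then $h|_B=0$ and $h|_X=p-\lambda$. The normal bundles of $B$ and $X$ have Euler classes $e(\lambda)$ and $p-\lambda$. Since $h$ generates $H^*_T(W)$ over $A[\lambda]$, every $F\in H^*_T(W)$ satisfies
\begin{equation}
\label{eq:match}
(F|_X)|_{\lambda=p}=\kappa(F|_B).
\end{equation}
For $\alpha(\lambda)\in A[\lambda]$, the class $\tilde\alpha=\alpha(h+\lambda)$ restricts to $\alpha$ on $B$ and to $\kappa\alpha$ on $X$.

The divisor $X\subset W$ is nef, because it is effective with nef normal bundle. For a genus-zero stable map $f\colon(C,x_0,\dots,x_{n+1})\to W$ of class $\beta$, the line bundle $f^*\cO(X)$ is therefore globally generated and has no $H^1$. So the spaces
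\[
E_C=H^0\bigl(C,f^*\cO(X)(-x_1)\bigr)
\]
form an equivariant vector bundle $E$ of rank $h\cdot\beta$ on $W_{0,n+2,\beta}$. Define
\[
F=\tilde\alpha+\sum_{(n,\beta)\ne(0,0)}\frac{q^{h\cdot\beta}Q^{\pi_*\beta}}{n!}\,
\ev_{0*}\Biggl(\frac{e_T(E)\,\ev_1^*\tilde\alpha\,\prod_{i=2}^{n+1}\ev_i^*\tilde\theta}{z-\psi_0}\cap[W_{0,n+2,\beta}]_{\rm vir}\Biggr),
\]
where $\pi$ also denotes the projection $W\to B$. As $W$ is projective, $F$ is defined without inverting $\lambda$:
\begin{equation}
\label{eq:poly}
F\in H^*_T(W)\ps{z^{-1}}\ps{q,Q,x}.
\end{equation}

\subsection{Localization}
We compute $F|_B$ and $F|_X$ by virtual localization \cite{GP}. We recall the standard description of the fixed loci; see \cite{MM} and \cite[\S3]{Fan}.

A $T$-fixed stable map is a tree of vertices and edges. A \emph{vertex} is a connected component of $f^{-1}(B\sqcup X)$, and may be a single point. An \emph{edge} is a $k$-fold cover of the line joining a point of $X$ to its image in $B$, totally ramified at both ends. Edges of degree $k$ form a $\mu_k$-gerbe over $X$. Up to permutations, a fixed locus is a fibre product of moduli spaces of vertices and edges, with the induced virtual class. The virtual normal bundle is the moving part of $R\Gamma(C,f^*TW)$ and of the deformation complex of the marked curve. The loci with $f(x_0)\in B$ compute $F|_B/e(\lambda)$, and those with $f(x_0)\in X$ compute $F|_X/(p-\lambda)$.

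Suppose that a node $y$ cuts $C$ into $C'\ni x_1$ and $C''$. In equivariant $K$-theory,
\begin{equation}
\label{eq:cut}
\begin{aligned}
R\Gamma(C,f^*TW)&=R\Gamma(C',f^*TW)+R\Gamma(C'',f^*TW(-y)),\\
E_C&=E_{C'}+H^0(C'',f^*\cO(X)(-y)).
\end{aligned}
\end{equation}
If $y$ lies on an edge, smoothing it contributes $1/(-\psi'-\psi'')$, where $\psi',\psi''$ are the equivariant cotangent classes of the two branches. The identities \eqref{eq:cut} also hold when $C'$ is the single point $y=x_1$.

\begin{lemma}
\label{lem:vanish}
The class $e_T(E)$ vanishes on every fixed locus that has a vertex over $B$ not containing $x_1$.
\end{lemma}
\begin{proof}
The vertices over $B$ correspond to the connected components of $C\setminus f^{-1}(X)$. Take the section that equals $f^*s$ on those components which do not contain $x_1$, and is zero elsewhere. It is regular because $s$ vanishes on $X$. It is nonzero, invariant, and vanishes at $x_1$. The universal curve over the fixed locus is glued from its vertices and edges, so this defines a nowhere vanishing invariant section of $E$.
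\end{proof}

Two kinds of fixed maps remain. The first kind maps into $X$. The second has exactly one vertex over $B$, which contains $x_1$. Attached to this vertex are \emph{tails}, each consisting of an edge followed by a vertex over $X$.

\begin{lemma}
\label{lem:B}
There is $\tau(\theta)\in A[\lambda]\ps{q,Q,x}$, independent of $\alpha$ and congruent to $\theta$ modulo $q$, such that $F|_B=M_V(\tau(\theta))\alpha$.
\end{lemma}
\begin{proof}
If $f(x_0)\in B$, the vertex over $B$ contains both $x_0$ and $x_1$. It is thus a stable map to $B$, on which $E$ is zero because $\cO(X)|_B$ is trivial. By \eqref{eq:cut} this vertex contributes the integrand of the theory of $V$. Each tail contributes a factor that depends on the vertex only through the evaluation map and the $\psi$-class at the node.

Push these factors forward to $B$ and sum over all tails. The result is a series $\varepsilon\in qA[\lambda^{\pm1}]\ps{\psi}\ps{q,Q,x}$, independent of $\alpha$, such that $F|_B=S^V_{\theta+\varepsilon}(\alpha)$. Now apply \eqref{eq:DW}. The parameter $\tau(\theta)$ is the coefficient of $z^{-1}$ in $F|_B$ for $\alpha=1$, so it is polynomial in $\lambda$ by \eqref{eq:poly}.
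\end{proof}

Write $J(\lambda,z)=F|_B$. By Lemma \ref{lem:B} and \eqref{eq:poly}, it lies in $A[\lambda,z^{-1}]\ps{q,Q,x}$. Put
\[
\omega_k=\frac{\lambda-p}{k},\qquad
R_k=\frac{q^k}{k}\,\frac{J(\lambda,\omega_k)}{\prod_{c=1}^ke(p+c\omega_k)},\qquad
u(z)=\frac{\kappa\alpha}{p-\lambda}+\sum_{k\ge1}\frac{R_k}{z-\omega_k}.
\]
The coefficients of $R_k$ lie in $H^*(X)[\lambda^{\pm1}]$. Formula \eqref{eq:S} makes sense for this $u$, with $u(-\psi)$ expanded in the nilpotent class $\psi$.

\begin{lemma}
\label{lem:X}
The series $F|_X/(p-\lambda)$ is the expansion of $S^X_{\kappa\theta}(u)$ in powers of $z^{-1}$.
\end{lemma}
\begin{proof}
There are three types of contributing loci with $f(x_0)\in X$.

(a) \emph{The curve maps into $X$.} The virtual normal bundle is $H^0(C,f^*\cO(X))=E+\ev_1^*\cO(X)$. Together with the term $\tilde\alpha$, these loci give $S^X_{\kappa\theta}\bigl(\kappa\alpha/(p-\lambda)\bigr)$.

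(b) \emph{The point $x_0$ is the end of an edge $C''$ of degree $k$.} Let $y$ be the other end. The tangent lines to $C''$ at $y$ and $x_0$ have classes $\omega_k$ and $-\omega_k$, so $\psi_0=\omega_k$. Filtering by the order of vanishing at $y$ shows that $H^0(C'',f^*\cO(X)(-y))$ has Chern roots $-c\omega_k$ for $1\le c\le k$. The Euler sequence reads $TW=\pi^*TB+(\pi^*V\oplus\cO)\otimes\cO(X)-\cO$, and hence
\[
R\Gamma(C'',f^*TW(-y))=(V\oplus\cO)\otimes H^0(C'',f^*\cO(X)(-y)).
\]
The summand coming from $\cO$ cancels the contribution of $C''$ to $E$. The summand coming from $V$ has Euler class
\[
\prod_{c=1}^ke(\lambda-c\omega_k)=\prod_{c=0}^{k-1}e(p+c\omega_k),
\]
and its moving part omits only the factor $e(p)$. The gerbe contributes $1/k$.

By \eqref{eq:cut}, the sum over the rest $C'$ of the curve is the localization sum for $F|_B/e(\lambda)$, with $y$ in place of $x_0$ and the smoothing factor $1/(\omega_k-\psi)$ in place of $1/(z-\psi)$. The case $y=x_1$ gives its leading term $\alpha/e(\lambda)$. This sum equals $J(\lambda,\omega_k)/e(p+k\omega_k)$. The total contribution is therefore $R_k/(z-\omega_k)$.

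(c) \emph{The point $x_0$ lies on a one-dimensional vertex $C''$ over $X$, attached at $y$ to an edge of degree $k$.} The moving part of $R\Gamma(C'',f^*TW(-y))$ is $H^0(C'',f^*\cO(X)(-y))$. It cancels against $E$, so this vertex carries the untwisted theory of $X$. The rest of the curve is as in (b), with the smoothing factor $1/(-\psi-\omega_k)$ in place of $1/(z-\omega_k)$. It inserts $R_k/(-\psi-\omega_k)$ at $y$.

Thus (b) and (c) add up to $\sum_{k\ge1}S^X_{\kappa\theta}\bigl(R_k/(z-\omega_k)\bigr)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tangent}}
Let $G=S^X_{\kappa\theta}(u)$ and change the variable $\lambda$ to $w=\lambda-p$. We argue with one monomial in $q,Q,x$ at a time. Then $G$ is a Laurent polynomial in $w,z$ plus finitely many terms $R_k/(z-w/k)$. So it is a rational function of $w$ with poles only at $w=kz$, $k\ge0$. For $k\ge1$,
\[
\operatorname*{Res}_{w=kz}G\,dw=-kR_k|_{w=kz}=-\frac{q^kJ(p+kz,z)}{\prod_{c=1}^ke(p+cz)} .
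\]
The Laurent expansion of $G$ at $w=0$ coincides with its expansion in $z^{-1}$, which is $-F|_X/w$ by Lemma \ref{lem:X}. By \eqref{eq:poly} and \eqref{eq:match}, the residue at $w=0$ is $-J(p,z)$. Hence the residues add up to $-\widehat J$.

By the residue theorem, this sum is the coefficient of $w^{-1}$ in the expansion of $G$ at infinity. That is also the coefficient $[\lambda^{-1}]G$, since $[\lambda^{-1}](\lambda-p)^n=\delta_{n,-1}$. The operator $S^X_{\kappa\theta}$ does not involve $\lambda$, so
\[
\widehat J=-[\lambda^{-1}]G=S^X_{\kappa\theta}\bigl(-[\lambda^{-1}]u\bigr).
\]
Every coefficient of $1/(z-\omega_k)$ at $\lambda=\infty$ is polynomial in $z$. Thus $[\lambda^{-1}]u$ lies in $H^*(X)[z]\ps{q,Q,x}$, and (G1) gives the required inclusion.

Finally, $\tau(\theta)$ is a coefficient of $F|_B$ for $\alpha=1$, so it is a power series in $q,Q,\theta$. Its homogeneity for the grading \eqref{eq:grading} is a dimension count, using $\operatorname{rank}E=h\cdot\beta$ and the non-equivariant identity $c_1(W)-h=rh+c_1(B)+c_1(V)$. \qed

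\subsection{Proof of Theorem \ref{thm:mirror}}
By (G2) we can write $I_V^\lambda=M_V(\tau_0)g$. The part of $zI_V^\lambda$ without negative powers of $z$ is
\[
zg+\tau_0+\bigl[z(M_V(\tau_0)-\id)(g-1)\bigr]_+ ,
\]
and it determines $\tau_0$ and $g$ recursively. It is polynomial in $\lambda$ by hypothesis, and so is $M_V$ by Theorem \ref{thm:tangent} at $q=0$. Hence $\tau_0$ and $g$ have coefficients polynomial in $\lambda$.

The string equation gives $I_X=(M_V(\tau_0+t\lambda)g)^\wedge$. Since $\tau(\theta)\equiv\theta\bmod q$, we can solve $\tau(\theta)=\tau_0+t\lambda$ for $\theta$ order by order in $q$. Theorem \ref{thm:tangent} and linearity give $I_X=M_X(\kappa\theta)g'$ with $g'\in H^*(X)[z]\ps{q,Q,x,t}$. The constant term of $I_X$, and hence of $g'$, is $1$. By (G2), $zI_X$ lies on $\cL_X$. \qed

\section{Decomposition of the quantum $D$-module}
\label{sec:decomp}

\subsection{Statement}
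From now on $\{\phi_i\}$ is a homogeneous basis of $A$, and $\htau=\sum_i\sum_{a=0}^{r-1}\htau^{i,a}\phi_ip^a$ is the bulk parameter of $X$. Put
\[
\Lambda=\C[z]\ls{q^{-1/r'}}\ps{Q,\htau},\qquad\lambda_j=e^{2\pi\iu j/r}q^{1/r}\quad(0\le j<r).
\]
Powers of $\lambda_j$ are defined by $\log\lambda_j=(\log q+2\pi\iu j)/r$.

For an $A$-valued series $\varsigma$, let $\varsigma^*\QDM(B)$ be $A\otimes\Lambda$, with the pairing $P_B$ and the connection pulled back along the bulk parameter $\varsigma$ and the Novikov variable $Qq^{-c_1(V)/r}$. Explicitly,
\[
\varsigma^*\nabla_D=D+z^{-1}(D\varsigma+\xi_D)\star_\varsigma,\qquad
\varsigma^*\nabla_{z\partial_z}=z\partial_z-z^{-1}E_B\star_\varsigma+\mu_B .
\]
Here $\xi_D=0,\ \xi,\ -c_1(V)/r$ for $D=\partial_{\htau^{i,a}},\ \xi Q\partial_Q,\ q\partial_q$ respectively, with $\xi\in H^2(B)$. The leading terms in (4) below are allowed in $\star_\varsigma$ by the string and divisor equations.

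\begin{theorem}[{\cite[Theorem 5.1]{IK}}]
\label{thm:decomp}
There are $\varsigma_0,\dots,\varsigma_{r-1}\in A\ls{q^{-1/r}}\ps{Q,\htau}$ and an isomorphism of $\Lambda$-modules
\[
\Phi=(\Phi_j)\colon H^*(X)\otimes\Lambda\longrightarrow\bigoplus_{j=0}^{r-1}\varsigma_j^*\QDM(B)
\]
with the following properties.
\begin{enumerate}
\item $\Phi$ carries the quantum connection of $X$ to $\bigoplus_j\varsigma_j^*\nabla$.
\item $\Phi$ carries $P_X$ to $\bigoplus_jP_B$.
\item $\varsigma_j$ and $\Phi$ are homogeneous of degrees $2$ and $-(r-1)$.
\end{enumerate}
Moreover, at $Q=\htau=0$ and for $0\le a<r$:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\varsigma_j=r\lambda_j-\frac{2\pi\iu j}{r}c_1(V)+O(q^{-1/r})$.
\item $\partial_{\htau^{i,a}}\varsigma_j=\lambda_j^a(\phi_i+O(q^{-1/r}))$, and the Jacobian matrix of $(\varsigma_j)_j$ is invertible over $\C\ls{q^{-1/r}}$.
\item $\Phi_j(\phi_ip^a)=r^{-1/2}\lambda_j^{a-(r-1)/2}(\phi_i+O(q^{-1/r}))$.
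\end{enumerate}
\end{theorem}

\subsection{Idea of the proof}
Let $\cS$ act on $A[\lambda,z^{\pm1}]$ by $\cS f=e(\lambda)f(\lambda-z)$. From \eqref{eq:FT} and $e(p)=0$ we get
\begin{equation}
\label{eq:FTrules}
\widehat{\cS f}=q\widehat f,\qquad\widehat{\lambda f}=(zq\partial_q+p)\widehat f .
\end{equation}
As in \cite{IK}, we construct $r$ further transformations $\scrF_j$ near $q=\infty$. They obey similar rules and send tangent spaces of $\cL_V$ into those of $\cL_B$. Comparing them with \eqref{eq:FT} gives $\Phi$.

We build $\scrF_j$ in two steps. A scalar multiple of $\lambda^{-c_1(V)/z}\Delta^{-1}$ conjugates $\cS$ to the $r$-th power of $\lambda e^{-z\partial_\lambda/r}$. A second operator $\cP$ conjugates $\lambda e^{-z\partial_\lambda/r}$ to multiplication by $\lambda$. The operator $\cP$ is the classical Poisson transform, which takes falling factorials to powers (cf.~\cite{Rota}).

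\subsection{Fourier transformation via the Poisson transform}
Put $\gamma=c_1(V)/z+(r-1)/2$ and
\[
\Gamma=\exp\sum_{i=1}^r\Bigl(b\bigl(\lambda-\tfrac{i-1}{r}z\bigr)-b(\lambda+\delta_i)\Bigr)
\in\lambda^{-\gamma}\Delta^{-1}\bigl(1+(z/\lambda)\C\ps{z/\lambda}\bigr).
\]
By \eqref{eq:b} we have $\Gamma(\lambda)e(\lambda)=\Gamma(\lambda-z)\prod_{i=0}^{r-1}(\lambda-iz/r)$. In other words,
\begin{equation}
\label{eq:Gamma}
\Gamma\circ\cS=(\lambda e^{-z\partial_\lambda/r})^r\circ\Gamma .
\end{equation}
Let $\chi(u)=r(e^{u/r}-1)-u$. For $f\in\lambda^{-\gamma}A[z^{\pm1}]\ls{\lambda^{-1}}$, define
\[
\cP f=\Bigl[\exp\bigl(y\,\chi(z\partial_\lambda)/z\bigr)f\Bigr]_{y=\lambda}.
\]
Since $\chi(u)=O(u^2)$, the coefficient of $y^n$ lowers the order in $\lambda$ by at least $2n$. So $\cP f$ is well defined and has the same leading term as $f$. For $f\in A[\lambda,z^{\pm1}]$, set
\[
\scrF_jf=r^{-1/2}\,\cP(\Gamma f)\big|_{\lambda=\lambda_j}.
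\]
This map is $A[z^{\pm1}]$-linear, and
\begin{equation}
\label{eq:lead}
\scrF_j(\lambda^a)=r^{-1/2}\lambda_j^{a-\gamma}\bigl(1+O(\lambda_j^{-1})\bigr).
\end{equation}
The series in parentheses is homogeneous of degree zero. Its coefficients lie in $A^{\rm even}[z^{\pm1}]$ and do not depend on $j$.

\begin{lemma}
\label{lem:rules}
We have $\scrF_j(\cS f)=q\scrF_jf$ and $\scrF_j(\lambda f)=(zq\partial_q+\lambda_j)\scrF_jf$.
\end{lemma}
\begin{proof}
Commuting $\lambda$ through the exponential produces $\lambda+y\chi'(z\partial_\lambda)$, so
\[
\cP(\lambda f)=\lambda\,\cP(e^{z\partial_\lambda/r}f).
\]
Hence $\cP\circ\lambda e^{-z\partial_\lambda/r}=\lambda\circ\cP$, and \eqref{eq:Gamma} gives the first rule. The chain rule gives $z\partial_\lambda\cP f=r\,\cP(e^{z\partial_\lambda/r}f-f)$. Therefore $\cP(\lambda f)=(\frac zr\lambda\partial_\lambda+\lambda)\cP f$, which is the second rule.
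\end{proof}

A bar denotes the substitution $z\mapsto-z$.

\begin{lemma}
\label{lem:pairing}
For $0\le a,a'<r$ we have $\sum_j\overline{\scrF_j(\lambda^a)}\,\scrF_j(\lambda^{a'})=\pi_*(p^{a+a'})$.
\end{lemma}
\begin{proof}
For $f,g\in A^{\rm even}[\lambda,z^{\pm1}]$, put $\langle f,g\rangle=\sum_j\overline{\scrF_jf}\,\scrF_jg$. By \eqref{eq:lead} this is a Laurent series in $q^{-1}$. Lemma \ref{lem:rules} gives
\[
\langle f,\lambda g\rangle-\langle\lambda f,g\rangle=zq\partial_q\langle f,g\rangle,\qquad
\langle\cS f,g\rangle=q\langle f,g\rangle=\langle f,\cS g\rangle .
\]
Let $\ell(g)$ be the coefficient of $q^0$ in $\langle1,g\rangle$. By the first identity, the coefficient of $q^0$ in $\langle f,g\rangle$ is $\ell(\bar fg)$. The second, with $f=1$, then gives
\[
\ell\bigl(e(\lambda)(g(\lambda)-g(\lambda-z))\bigr)=0 .
\]
Every polynomial is of the form $g(\lambda)-g(\lambda-z)$, so $\ell$ vanishes on the ideal generated by $e(\lambda)$. For $n\ge1$, the coefficient of $q^{-n}$ in $\langle f,g\rangle$ is thus $\ell(\bar f\,\cS^ng)=0$. On the other hand,
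\[
\langle\lambda^a,\lambda^{a'}\rangle=\frac1r\sum_j\lambda_j^{a+a'-r+1}\bigl(1+O(\lambda_j^{-1})\bigr)
\]
contains no positive power of $q$ when $a,a'<r$. So it equals $\ell(\lambda^{a+a'})$. The same formula shows that $\ell(\lambda^a)=\delta_{a,r-1}$ for $a<r$. Hence $\ell=\pi_*\circ\kappa$.
\end{proof}

\subsection{Transform of the tangent spaces}
For a small $\sigma$, put
\[
\sfM(\sigma)=\lambda^{-c_1(V)/z}M_B(\sigma;Q\lambda^{-c_1(V)}).
\]
Let $\tau$ and $\bs$ be as in \eqref{eq:QRR}. We apply $\partial_\lambda$ and $\cP$ with $Q$ and the $\tau^{i,k}$ held fixed. The next statement is a linear version of the principle that flows of differential operators preserve the cone \cite[\S8]{CG}. We prove it directly.

\begin{proposition}
\label{prop:flow}
There is a small $\sigma\in A\ps{\bs}$, homogeneous of degree $2$, such that for all $\phi\in A$ and $a\ge0$,
\[
\cP\bigl(\Gamma M_V(\tau)\phi\lambda^a\bigr)\in\sfM(\sigma)\,\lambda^{a-(r-1)/2}A[z]\ps{\bs}.
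\]
\end{proposition}
\begin{proof}
By \eqref{eq:QRR} we have $\Gamma M_V(\tau)\phi\lambda^a=\sfM(\sigma_0)v_0$ with $v_0\in\lambda^{a-(r-1)/2}A[z]\ps{\bs}$. Let $\sigma$ and $v$ evolve in $y$, starting from $\sigma_0$ and $v_0$, by
\[
\partial_y\sigma=\chi(\eta\star_\sigma)1,\qquad
\partial_yv=\frac{\chi(z\partial_\lambda+\eta\star_\sigma)-\chi(\eta\star_\sigma)}{z}\,v,\qquad
\eta:=\partial_\lambda\sigma-\frac{c_1(V)}{\lambda}.
\]
The numerator in the second equation is divisible by $z$. The operators $\lambda\partial_\lambda$ and $\lambda\eta\star_\sigma$ preserve power series in $\bs$ and $y/\lambda^2$, and $\chi(u)=O(u^2)$. Solving recursively in powers of $y$ therefore gives
\[
\sigma\in A\ps{\bs,y/\lambda^2},\qquad v\in\lambda^{a-(r-1)/2}A[z]\ps{\bs,y/\lambda^2}.
\]
The series $\sigma$ is small and independent of $\phi$ and $a$. It is homogeneous of degree $2$ if $\deg y=2$.

By \eqref{eq:ODE} and the associativity of $\star_\sigma$,
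\[
z\partial_\lambda\circ\sfM(\sigma)=\sfM(\sigma)\circ(z\partial_\lambda+\eta\star_\sigma),\qquad
z\partial_y\circ\sfM(\sigma)=\sfM(\sigma)\circ(z\partial_y+\chi(\eta\star_\sigma)).
\]
So $\sfM(\sigma)v$ is annihilated by $z\partial_y-\chi(z\partial_\lambda)$, and it equals $\exp(y\chi(z\partial_\lambda)/z)\,\sfM(\sigma_0)v_0$. Now set $y=\lambda$.
\end{proof}

\subsection{End of the proof}
The polynomial $\cS^n\lambda^a$ is monic of degree $rn+a$ in $\lambda$. So there is a homogeneous $A[z^{\pm1}]$-linear isomorphism
\[
\rho\colon A[\lambda,z^{\pm1}]\to H^*(X)[z^{\pm1},q],\qquad\cS^n\lambda^a\mapsto q^np^a\quad(n\ge0,\ 0\le a<r).
\]
Extend $\rho$ and $\scrF_j$ linearly over $\C[q]\ps{Q,\htau}$.

Apply Theorem \ref{thm:tangent} to $\theta=\sum\htau^{i,a}\phi_i\lambda^a$, for which $\kappa\theta=\htau$. The series $\tau(\theta)$ has degree $2$, while $\deg q=2r>2$. Hence it lies in $A[\lambda,q]\ps{Q,\htau}$ and vanishes at $Q=\htau=0$. Define matrices $L,U_j,N$ on the basis $\{\phi_ip^a\}_{a<r}$ by
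\[
L(\phi_ip^a)=\widehat{\phi_i\lambda^a},\qquad
U_j(\phi_ip^a)=\scrF_j(\phi_i\lambda^a),\qquad
N(\phi_ip^a)=\rho\bigl(M_V(\tau(\theta))\phi_i\lambda^a\bigr).
\]
The rules for $\cS$ in \eqref{eq:FTrules} and Lemma \ref{lem:rules} give $\widehat f=L\rho(f)$ and $\scrF_jf=U_j\rho(f)$ for all $f$.

Let $\sigma^{(j)}$ and $\sfM_j$ be the results of substituting $\lambda=\lambda_j$ and $\tau=\tau(\theta)$ in $\sigma$ and $\sfM(\sigma)$. Theorem \ref{thm:tangent} and Proposition \ref{prop:flow} say that
\[
LN=M_X(\htau)\,\Theta,\qquad U_jN=\sfM_j\Pi_j ,
\]
where $\Theta$ has entries in $\C[z]\ps{q,Q,\htau}$ and $\Pi_j$ has entries in $\Lambda$. Since $\Theta$ is homogeneous, its entries lie in $\C[z,q]\ps{Q,\htau}$. At $Q=\htau=0$ we have $N=\id$, and both $L$ and $M_X$ are $\id+O(z^{-1})$. It follows that $\Theta=\id$ and $L=M_X$ there. In particular, $\Theta$ is invertible over $\C[z,q]\ps{Q,\htau}$ and $L$ preserves $P_X$. Set
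\[
\Phi_j=\Pi_j\Theta^{-1},\qquad\varsigma_j=r\lambda_j-\frac{2\pi\iu j}{r}c_1(V)+\sigma^{(j)},\qquad M'=N\Theta^{-1}.
\]
Then
\begin{equation}
\label{eq:key}
LM'=M_X(\htau),\qquad U_jM'=\sfM_j\Phi_j .
\end{equation}
We now check the assertions of Theorem \ref{thm:decomp}.

\smallskip
\emph{Parts (3), (4), (6) and invertibility.} Parts (3) and (4) follow from Proposition \ref{prop:flow}, \eqref{eq:lead} and \eqref{eq:key}. At $Q=\htau=0$ we have $M'=\id$ and $\sfM_j=\lambda_j^{-c_1(V)/z}(\id+O(q^{-1/r}))$, so (6) follows from \eqref{eq:lead}. After rescaling rows and columns, the matrix in (6) becomes the Vandermonde matrix $(e^{2\pi\iu ja/r})_{j,a}\otimes\id_A$ plus $O(q^{-1/r})$. Hence $\Phi$ is invertible over $\Lambda$.

\smallskip
\emph{Part (2).} The matrix $M'=L^{-1}M_X$ preserves $P_X$, and $\sfM_j$ preserves $P_B$. By Lemma \ref{lem:pairing}, $(U_j)_j$ carries $P_X$ to $\bigoplus_jP_B$. Now use \eqref{eq:key}.

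\smallskip
\emph{Part (1).} Define a matrix $Z$ by $Z(\phi_ip^a)=\rho(\phi_i\lambda^{a+1})$, and consider the operators
\begin{equation}
\label{eq:ops}
z\partial_{\htau^{i,a}},\qquad z\xi Q\partial_Q+\xi,\qquad zq\partial_q+Z .
\end{equation}
The matrices $L$ and $U_j$ commute with the first two. By the rules for $\lambda$ in \eqref{eq:FTrules} and Lemma \ref{lem:rules}, they carry the third to $zq\partial_q+p$ and to $zq\partial_q+\lambda_j$ respectively.

Let $D$ run over $\partial_{\htau^{i,a}}$, $\xi Q\partial_Q$, $q\partial_q$. By \eqref{eq:ODE} for $X$ and the first equation of \eqref{eq:key}, $M'$ carries the operators $z\nabla_D$ to \eqref{eq:ops}. Hence $U_jM'$ carries them to
\[
z\partial_{\htau^{i,a}},\qquad z\xi Q\partial_Q+\xi,\qquad zq\partial_q+\lambda_j .
\]
By \eqref{eq:ODE} for $B$ and $q\partial_q(r\lambda_j)=\lambda_j$, the invertible matrix $\sfM_j$ carries $z\varsigma_j^*\nabla_D$ to the same operators. Therefore $\Phi_j\circ\nabla_D=\varsigma_j^*\nabla_D\circ\Phi_j$.

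For the $z$-direction, let
\[
\sfE=rq\partial_q+(c_1(B)+c_1(V))Q\partial_Q+\sum_{i,a}\tfrac12(\deg\htau^{i,a})\,\htau^{i,a}\partial_{\htau^{i,a}} .
\]
Both connections satisfy $\nabla_{z\partial_z}=(z\partial_z+\sfE+\mu)-\nabla_\sfE$. On $X$ this holds because $c_1(X)=rp+c_1(B)+c_1(V)$. On $B$ it holds because $\varsigma_j$ is homogeneous of degree $2$. We have just shown that $\Phi$ commutes with $\nabla_\sfE$. It commutes with $z\partial_z+\sfE+\mu$ by (3), since $\dim X-\dim B=r-1$.

\smallskip
\emph{Part (5).} Applying (1) to the section $1$ gives
\[
\Phi_j(\phi_ip^a)=z\partial_{\htau^{i,a}}\Phi_j(1)+(\partial_{\htau^{i,a}}\varsigma_j)\star_{\varsigma_j}\Phi_j(1).
\]
Set $z=0$ and $Q=\htau=0$, so that $\star_{\varsigma_j}$ is the cup product. The formula in (5) then follows from (6). The Jacobian is invertible by the same Vandermonde argument as above. This proves Theorem \ref{thm:decomp}. \qed

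\end{document}
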